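\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem*{Question}{Question}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\Prep}{\operatorname{Prep}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Preperiodic points of unbounded height]
{Preperiodic points of unbounded height for cohomologically hyperbolic maps}
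\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsuzawa and Sano asked whether there is a cohomologically hyperbolic map
over $\overline{\QQ}$ whose preperiodic points still have unbounded height
after one discards all orbits meeting any given proper closed subset.
We show that
$(x_1,\dots,x_N)\mapsto(x_2,\dots,x_N,P(x_N)+Q(x_1))$ is such a map
whenever $N\geq2$ and $\deg P>\deg Q\geq2$. We attach to it a forward and a
backward canonical height, and prove that their sum is bounded below by a
positive constant outside a finite set.
\end{abstract}

\maketitle

\section*{Introduction}

Let $f:X\dashrightarrow X$ be a dominant rational self-map of a projective
variety of dimension $N$ over $\overline{\QQ}$, and let $h$ be a height
function for an ample divisor. For a non-empty Zariski open set
$U\subset X$, we write $\Prep(f,U)$ for the set of points of
$X(\overline{\QQ})$ whose forward orbit is well defined, finite and
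contained in $U$. Let $\lambda_0,\dots,\lambda_N$ be the dynamical degrees
of $f$. The map is called \emph{$p$-cohomologically hyperbolic} if
$\lambda_p>\lambda_i$ for all $i\neq p$, and \emph{cohomologically
hyperbolic} if this holds for some $p$.

For a cohomologically hyperbolic map, one can choose $U$ so that the
\emph{periodic} points in $\Prep(f,U)$ have bounded height. This is due to
Wang \cite[Theorem~1.1]{Wa} for birational maps, and to Matsuzawa and Sano
\cite[Theorem~1.8]{MS} in general. When $p=N$, Matsuzawa and Wang
\cite[Theorem~F]{MW} obtained a bound on all of $\Prep(f,U)$. In this paper
we answer the following question.

\begin{Question}[{\cite[Question~1.10]{MS}}]
Is there a cohomologically hyperbolic map $f$ over $\overline{\QQ}$ such
that $\Prep(f,U)$ has unbounded height for every non-empty Zariski open
set $U$?
\end{Question}

The closest earlier result is \cite[Theorem~1.9]{MS}, which exhibits a
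rational map of $\PP^2$ and a backward orbit of one of its fixed points
along which the height tends to infinity. That example leaves the question
open, because $U$ may omit the fixed point. We show that the answer is yes,
and that $p=N$ is the only index for which the bound of \cite{MW} holds in
general. Polynomial maps of $\Aff^N$ are regarded as rational maps of
$\PP^N$.

\begin{Main}[cf.\ Corollary~\ref{cor:all}]
\label{thm:A}
For all $N\geq2$ and $1\leq p\leq N-1$, there is a $p$-cohomologically
hyperbolic polynomial map $f:\Aff^N\to\Aff^N$ over $\QQ$ such that
$\Prep(f,U)$ has unbounded height for every non-empty Zariski open set $U$.
\end{Main}

For $N=2$ one may take $f(x,y)=(y,y^3+x^2)$. More generally, let $K$ be a
number field, let $P,Q\in K[t]$ have degrees $d>e\geq1$, and for $N\geq2$
put
\begin{equation}
\label{eqn:f}
 f(x_1,\dots,x_N)=\bigl(x_2,\dots,x_N,\,P(x_N)+Q(x_1)\bigr),
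 \quad q=N-1,\quad \rho=\frac de .
\end{equation}
The map $f$ is finite and flat of degree $e$, and we will see that it is
$1$-cohomologically hyperbolic. For $e=1$ it is a shift-like automorphism
in the sense of \cite{BP}, and its preperiodic points have bounded height.
We prove that this boundedness fails in every open set for \emph{every}
map \eqref{eqn:f} with $e\geq2$.

For a function $\varphi$ on $\Aff^N$, we set
\[
 (E\varphi)(z):=\frac1{e^q}\sum_{w\in f^{-q}(z)}\varphi(w),
\]
where the points of a fiber are counted with multiplicity. Let $\Exc(f)$
be the set of $z\in\Aff^N(\Kbar)$ whose backward orbit
$\bigcup_{n\geq0}f^{-n}(z)$ is finite. From now on $h$ is the usual
logarithmic height on $\PP^N$. Our main tool is the following gap theorem.

\begin{Main}[cf.\ Theorem~\ref{thm:gap}]
\label{thm:B}
Let $f$ be as in \eqref{eqn:f}, with $e\geq2$. The limits
\[
 \hh_+:=\lim_{n\to\infty}d^{-n}\,h\circ f^n,\qquad
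 \hh_-:=\lim_{n\to\infty}\rho^{-n}E^nh
\]
exist on $\Aff^N(\Kbar)$, and the following statements hold.
\begin{enumerate}
\item[(1)] The set $\Exc(f)$ is finite, and it is the zero set of $\hh_-$.
\item[(2)] There is $\delta>0$ such that $\hh_++\hh_-\geq\delta$ outside
$\Exc(f)$.
\end{enumerate}
\end{Main}

Pairs of forward and backward canonical heights were constructed by
Silverman \cite{Si} and Kawaguchi \cite{Ka1,Ka2} for automorphisms. There
the sum vanishes at every periodic point, whereas by Theorem~\ref{thm:B}
ours vanishes at only finitely many. This determines how fast the heights
of preperiodic points grow.

\begin{Main}[cf.\ Theorem~\ref{thm:prep}]
\label{thm:C}
Let $f$ be as in Theorem~\ref{thm:B}. There are constants $\delta,C>0$ such
that, for every non-empty Zariski open set $U$ and every $n\geq0$,
\[
 \delta\rho^n-C\leq
 \sup\{h(w)\mid w\in\Prep(f,U),\ f^{nq}(w)\text{ is periodic}\}
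 \leq 2C\rho^n .
\]
Moreover, a backward orbit has bounded height only if it is finite.
\end{Main}

Several ingredients have known models. Green functions obtained by
averaging over preimages occur in Guedj \cite{Gu}. For regular
automorphisms, Lee \cite{Le} showed that the maximum of the two Green
functions is a semipositive adelic metric. The strategy of deducing an
identity of Green functions from small points, and then examining it at
infinity, is that of Baker--DeMarco \cite{BD} and Dujardin--Favre
\cite{DF}. The new step is to compare the \emph{mean} of the backward Green
function over a fiber with its \emph{maximum}. We show that the two differ
near infinity, and Zhang's inequality \cite{Zh} converts the difference into
a height gap. The particular map of \cite[Theorem~1.9]{MS} is not of the
form \eqref{eqn:f}, and we make no claim about it.

Sections~\ref{sec:orbits}--\ref{sec:green} are geometric. We estimate
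orbits in \S\ref{sec:orbits}, study degrees and periodic subvarieties in
\S\ref{sec:periodic}, and construct and compare Green functions in
\S\ref{sec:green}. The facts that we need about heights are collected in
\S\ref{sec:height}. Theorem~\ref{thm:B} is proved in
\S\ref{sec:canonical}, and Theorems~\ref{thm:C} and~\ref{thm:A} in
\S\ref{sec:arith}.

\section{Preliminaries on orbits}
\label{sec:orbits}

We keep the notation \eqref{eqn:f}. Note that $d\geq2$ and
$\rho\geq1+1/e$. The orbits of $f$ correspond to the solutions of
\begin{equation}
\label{eqn:rec}
 x_{k+1}=P(x_k)+Q(x_{k-q}),
\end{equation}
with $f$ acting as the shift on blocks of $N$ consecutive terms.

Let $L\supset K$ be a field with an absolute value. For
$z=(x_1,\dots,x_N)\in L^N$, put
$\ell(z)=\log\max\{1,|x_1|,\dots,|x_N|\}$. We write
$t_k=\log\max\{1,|x_k|\}$. There is a constant $c\geq0$ such that, whenever
\eqref{eqn:rec} holds,
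\begin{equation}
\label{eqn:three}
 \text{each of $t_{k+1}$, $dt_k$, $et_{k-q}$ is at most $c$ plus the larger
 of the other two.}
\end{equation}
We take $c=0$ if the absolute value is non-archimedean, the coefficients of
$P$ and $Q$ are integral, and their leading coefficients are units.

A \emph{segment} is a sequence $(x_k)_{a\leq k\leq b}$ with $b-a\geq q$
which satisfies \eqref{eqn:rec} for $a+q\leq k<b$. Its \emph{size} is
$M=\max_k t_k$. We say that the size is attained \emph{on the right} if
$t_b=M$, and \emph{on the left} if $t_k=M$ for some $k<a+q$.

\begin{Lemma}
\label{lem:segment}
Consider a segment of size $M$. Let $M^+$ be the size of its extension by
one term to the right, and let $M^-$ be the size of any extension by $q$
terms to the left.
\begin{enumerate}
\item[(1)] $M^++c\leq d(M+c)$ and $M^-+c\leq\rho(M+c)$.
\item[(2)] If $M>c$, then $t_k<M$ for $a+q\leq k<b$.
\item[(3)] If $M>c$ is attained on the right, then so is $M^+$, and
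$M^+-c\geq d(M-c)$.
\item[(4)] If $M>c$ is attained on the left, then so is $M^-$, and
$M^--c\geq\rho(M-c)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{eqn:three}, we have $t_{b+1}\leq dM+c$, and
$t_{k-q}\leq(dM+c)/e$ for $a\leq k<a+q$. This gives (1). If $t_k=M>c$, then
\[
 \max\{t_{k+1},et_{k-q}\}\geq dM-c>eM\geq M .
\]
Thus $k+1$ and $k-q$ cannot both lie in $[a,b]$, which is (2). For $k=b$ we
get $t_{b+1}\geq dM-c>M$, and for $k<a+q$ we get
$t_{k-q}\geq(dM-c)/e>M$. Assertions (3) and (4) follow, since $d\geq2$ and
$\rho\geq1+1/e$.
\end{proof}

\begin{Corollary}
\label{cor:segment}
Let $m,n\geq0$ and $z=(x_1,\dots,x_N)=f^{nq}(w)$.
\begin{enumerate}
\item[(1)] $\ell(w)+c\leq\rho^n(\ell(z)+c)$.
\item[(2)] If $\ell(z)=t_N$, then $\ell(f^m(z))\geq d^m(\ell(z)-c)$.
If $\ell(z)=t_k$ for some $1\leq k\leq q$, then
$\ell(w)\geq\rho^n(\ell(z)-c)$.
\item[(3)] If $z$ is periodic, then $\ell(z)\leq c$.
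\end{enumerate}
\end{Corollary}

\begin{proof}
For (1) and (2), iterate Lemma~\ref{lem:segment}(1), (3) and (4). For (3),
apply Lemma~\ref{lem:segment}(2) to a long segment of the periodic
sequence.
\end{proof}

\section{Dynamical degrees and periodic subvarieties}
\label{sec:periodic}

Let $Y\subset\Aff^N$ be an irreducible closed subvariety over $\Kbar$ of
dimension $k\geq1$, and suppose that $f^m(Y)=Y$, where $m=nq>0$. Choose a
normal projective model of $Y$ on which the three maps
$\mathrm{id},f^m,f^{2m}:Y\to\PP^N$ become morphisms. Let $H_0,H_1,H_2$ be
the pull-backs of the hyperplane at infinity. They are effective, nef and
big.

For a prime divisor $\Gamma$ on this model, equip $\Kbar(Y)$ with the
absolute value $\exp(-\ord_\Gamma)$. Then $c=0$, and
$\ord_\Gamma H_i=\ell(f^{im}(\eta))$, where $\eta$ is the generic point of
$Y$. Corollary~\ref{cor:segment} therefore gives
\begin{equation}
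\label{eqn:divisors}
 H_0\leq\rho^nH_1,\qquad H_1\leq d^{-m}H_2+\rho^{-n}H_0 .
\end{equation}

\begin{Proposition}
\label{prop:degrees}
We have $\lambda_i=d\rho^{-(i-1)/q}$ for $1\leq i\leq N$. In particular,
$f$ is $1$-cohomologically hyperbolic.
\end{Proposition}

\begin{proof}
By induction, $x_{N+j}$ has degree $d^j$ in $x_1,\dots,x_N$, so that
$\lambda_1=d$. Also $\lambda_N=e$. For $Y=\Aff^N$, \eqref{eqn:divisors}
gives $H_0\cdot H_1^{N-1}\leq\rho^nH_1^N=\rho^ne^{nq}$. Hence
$\lambda_{N-1}\leq e\rho^{1/q}$.

By the log-concavity of dynamical degrees (see \cite{Da}), the $q$ ratios
$\lambda_2/\lambda_1,\dots,\lambda_N/\lambda_{N-1}$ are non-increasing. The
last is at least $\rho^{-1/q}$, and their product is $\rho^{-1}$. So all of
them equal $\rho^{-1/q}$.
\end{proof}

\begin{Proposition}
\label{prop:subvarieties}
An irreducible closed subvariety $Y\subsetneq\Aff^N$ which is periodic
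under $f$ is a point.
\end{Proposition}

\begin{proof}
Suppose that $1\leq k=\dim Y\leq q$. For $m=nq$ as above, put
$D(m)=H_1\cdot H_0^{k-1}\geq1$. Then $D(2m)=H_2\cdot H_0^{k-1}$,
$H_0^k=\deg Y$ and $H_1^k\leq e^m\deg Y$. The first inequality in
\eqref{eqn:divisors} gives
\begin{equation}
\label{eqn:upper}
 d^{-m}D(m)\leq d^{-m}\rho^{n(q-1)}e^m\deg Y=\rho^{-m/q}\deg Y .
\end{equation}
The second gives $D(m)\leq d^{-m}D(2m)+\rho^{-n}\deg Y$. For large $m$ the
last term is at most $D(m)/2$, and so
$d^{-2m}D(2m)\geq\frac12d^{-m}D(m)$. Fixing such an $m$, we obtain
\[
 2^{-j}d^{-m}D(m)\leq d^{-2^jm}D(2^jm)\leq\rho^{-2^jm/q}\deg Y
\]
for all $j$, by \eqref{eqn:upper}. This is false for large $j$.
\end{proof}

The next statement is a case of Xie's results on periodic points of
cohomologically hyperbolic maps \cite{Xi}. We give a direct proof by
Frobenius twisting and lifting, as in \cite{BS} and \cite{Fa}.

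\begin{Proposition}
\label{prop:cycles}
Every non-empty Zariski open subset of $\Aff^N_{\Kbar}$ contains a periodic
orbit.
\end{Proposition}

\begin{proof}
We may assume that the open set is $\{F\neq0\}$, with
$F\in K[x_1,\dots,x_N]$. Let $A$ be the local ring of $K$ at a prime of
residue characteristic greater than $e$. We choose the prime so that
$P,Q,F$ have coefficients in $A$, the leading coefficients of $P$ and $Q$
are units, and the reduction $\bar F$ is non-zero. Let $r$ be a large power
of the cardinality of the residue field. The polynomial
\[
 t^{r^N}-\bar P(t^{r^q})-\bar Q(t)
\]
has degree $r^N$ and derivative $-\bar Q'\neq0$, so it has at least
$r^N-e+1$ distinct roots. The polynomial $\bar F(t,t^r,\dots,t^{r^q})$ is
non-zero, of degree at most $r^q\deg F$. Hence some root $t$ of the first is
not a root of the second. The sequence $\bar x_k=t^{r^{k-1}}$ satisfies the
reduction of \eqref{eqn:rec} and has a period $n>N$. Moreover,
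$\bar F(\bar x_k,\dots,\bar x_{k+q})\neq0$ for every $k$.

This sequence defines a maximal ideal $\mathfrak m$ of
\[
 B=A[X_k\mid k\in\ZZ/n\ZZ]\big/\bigl(P(X_k)+Q(X_{k-q})-X_{k+1}\bigr)_k .
\]
The relations have the pairwise coprime leading monomials $X_k^d$, with
unit coefficients. Thus $B$ is a free $A$-module of rank $d^n$. A minimal
prime $\mathfrak p\subset\mathfrak m$ therefore meets $A$ in zero, and
$B/\mathfrak p$ embeds in $\Kbar$. The images of the $X_k$ form a periodic
solution of \eqref{eqn:rec}. Since $F(X_k,\dots,X_{k+q})\notin\mathfrak m$
for all $k$, the corresponding orbit lies in $\{F\neq0\}$.
\end{proof}

\section{Green functions}
\label{sec:green}

In this section the valued field $L$ is algebraically closed. Let $S_n(z)$
be the size of the segment with $N+n$ terms that begins with $z$. We set
\[
 \alpha_n=d^{-n}S_n,\qquad \beta_n=\rho^{-n}E^nS_{nq},\qquad
 u_n=\max\{\alpha_n,\beta_n\}.
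\]
Thus $\rho^n\beta_n(z)$ is the mean size of the segments with $N+nq$ terms
that end with $z$.

\begin{Proposition}
\label{prop:green}
The limits $G^+=\lim d^{-n}\ell\circ f^n$ and $G^-=\lim\rho^{-n}E^n\ell$
exist on $L^N$. With $G=\max\{G^+,G^-\}$, we have the following.
\begin{enumerate}
\item[(1)] $G^+\circ f=dG^+$ and $EG^-=\rho G^-$.
\item[(2)] $0\leq G^\pm\leq\ell+c$ and $G\geq\ell-c$.
\item[(3)] $|u_n-G|\leq3c\rho^{-n}$.
\item[(4)] If $L=\CC$, then $G^\pm$ are continuous and plurisubharmonic.
\end{enumerate}
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:segment}(1), the non-negative sequences
$\alpha_n+cd^{-n}$ and $\beta_n+c\rho^{-n}$ are non-increasing. Both start
at $\ell+c$. Lemma~\ref{lem:segment}(2) gives
\[
 \max\{\ell,\ell\circ f^n\}\leq S_n\leq\max\{\ell,\ell\circ f^n,c\}.
\]
Hence $G^+$ and $G^-$ exist and are the limits of $\alpha_n$ and $\beta_n$.
Now (1) is immediate, and (2) follows with the help of
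Corollary~\ref{cor:segment}(2). We also have $G\leq u_n+c\rho^{-n}$.

For the opposite bound, extend $z$ to the left in steps of $q$ terms, and
let $M_n$ be the size after $n$ steps. For $m\geq n$ we claim that
\begin{align*}
 \rho^{-n}(M_n-c)&\leq\max\{\rho^{-m}M_m,\ \rho^{-n}\ell(z)\}\\
 &\leq(1-\rho^{-n})\rho^{-m}M_m+\rho^{-n}(\ell(z)+c).
\end{align*}
The first inequality is clear if $M_n\leq c$ or if $M_n$ is attained on the
right. Otherwise $M_n$ is attained on the left, and we iterate
Lemma~\ref{lem:segment}(4). The second holds because
$0\leq\rho^{-m}M_m\leq\ell(z)+c$. Taking the mean over all extensions and
letting $m\to\infty$, we get
\[
 \beta_n\leq(1-\rho^{-n})G^-+\rho^{-n}(\ell+2c).
\]
In the same way, Lemma~\ref{lem:segment}(3) gives
$\alpha_n\leq(1-d^{-n})G^++d^{-n}(\ell+2c)$. Since $\ell\leq G+c$, this
proves (3).

These bounds also show that $\alpha_n\to G^+$ and $\beta_n\to G^-$
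uniformly on bounded sets. Over $\CC$, the functions $S_n$ are continuous
and plurisubharmonic, and $E$ preserves both properties. This gives (4).
\end{proof}

The following proposition is the point at which non-invertibility is used.

\begin{Proposition}
\label{prop:branches}
Suppose that $L=\CC$ and $e\geq2$, and put
\[
 \psi(z)=\rho^{-1}\max_{w\in f^{-q}(z)}G^-(w).
\]
Then $\psi(z)>G(z)$ for some $z\in\CC^N$.
\end{Proposition}

\begin{proof}
For $\varepsilon,R>0$, consider the connected open set
\[
 V(\varepsilon,R)=\{z\in\CC^N\mid |x_1|>R,\
 |x_j|<\varepsilon|x_1|\ \ (2\leq j\leq N)\}.
\]
We take $\varepsilon$ small and then $R$ large, and put
$V=V(\varepsilon,R)$ and $V'=V(\varepsilon/2,2R)$. The points of
$f^{-q}(z)$ are the $w=(w_1,\dots,w_q,x_1)$ with
\[
 Q(w_j)=x_{j+1}-P(x_j)\qquad(1\leq j\leq q).
\]
For $z\in V$ this gives
\begin{equation}
\label{eqn:w}
 w_1^e=\gamma x_1^d\bigl(1+O(|x_1|^{-1})\bigr),\qquad
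 w_j=O\bigl((\varepsilon|x_1|)^\rho\bigr)\quad(2\leq j\leq q),
\end{equation}
where $\gamma\neq0$ and the implied constants depend only on $P$ and $Q$.
As $\rho>1$, we get $f^{-q}(V)\subset V'$. On $V$ we have
$G^-\geq\log|x_1|-c$ by Corollary~\ref{cor:segment}(2), while
\[
 G^+\leq d^{-1}(S_1+c)\leq\log(\varepsilon|x_1|)+c .
\]
Hence $G=G^-$ on $V$.

Suppose that $\psi\leq G$ everywhere, and write $g=G^-$. Since $Eg=\rho g$,
the maximum of $g$ on $f^{-q}(z)$ is then at most its mean, for $z\in V$.
Therefore
\begin{equation}
\label{eqn:equal}
 g(w)=\rho g(z)\qquad\text{for all $z\in V$ and all $w\in f^{-q}(z)$.}
\end{equation}
We will show that this is impossible.

Since $g-\log|x_1|$ is bounded on $V$, the function $g$ is the uniform limit
on $V$ of $\rho^{-n}E^n\log|x_1|$. Each of these is a multiple of the
logarithm of the modulus of a polynomial without zeros on $V$. So $g$ is
pluriharmonic on $V$. Summing the estimates \eqref{eqn:w}, we also get
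$g=\log|x_1|+\mathrm{const}+O(|x_1|^{-1})$. The functions
$a_j=2\,\partial g/\partial x_j$ are holomorphic on $V$, and the Cauchy
estimates give
\begin{equation}
\label{eqn:cauchy}
 a_1=x_1^{-1}+O(|x_1|^{-2}),\qquad a_j=O(|x_1|^{-2})\quad(j\geq2)
\end{equation}
on the closure of $V'$. Put $b_j=a_j/Q'(x_j)$ for $1\leq j\leq q$.
Differentiating \eqref{eqn:equal} at a point where $f^q$ is unramified, we
obtain
\begin{equation}
\label{eqn:chain}
\begin{aligned}
 \rho a_1(z)&=a_N(w)-P'(x_1)b_1(w),\\
 \rho a_j(z)&=b_{j-1}(w)-P'(x_j)b_j(w)\qquad(2\leq j\leq q),\\
 \rho a_N(z)&=b_q(w).
\end{aligned}
\end{equation}
By \eqref{eqn:cauchy}, uniformly for $z\in V$ as $x_1\to\infty$,
\begin{equation}
\label{eqn:b1}
 b_1(w)=\frac{1+o(1)}{w_1Q'(w_1)}=-\frac{1+o(1)}{eP(x_1)} .
\end{equation}

\smallskip
{\bf Case 1:} $N\geq3$. We first show that $b_j$ is holomorphic on $V$ for
$2\leq j\leq q$. Solving \eqref{eqn:chain} from the last equation upwards
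expresses $b_j(w)$ as a holomorphic function of $z$. So $b_j$ has no pole
on $f^{-q}(V)$. Its only possible poles in $V$ are along the irreducible
hypersurfaces $V\cap\{x_j=\xi\}$ with $Q'(\xi)=0$. Each of these meets
$f^{-q}(V)$, because $V$ contains points with $x_j=0$ and
$x_{j+1}=P(0)+Q(\xi)$. Hence $b_j$ has no pole on $V$.

Suppose that $a_j=O(|x_1|^{-\mu})$ on the closure of $V'$ for
$2\leq j\leq q$. The maximum principle on the disc
$|x_j|\leq\varepsilon|x_1|/2$ gives $b_j=O(|x_1|^{-\mu-e+1})$ on $V'$. Thus
$b_j(w)=O(|x_1|^{-d-\rho(\mu-1)})$ for $z\in V$. Since
$P'(x_j)=O(|x_1|^{d-1})$, \eqref{eqn:chain} yields
\begin{equation}
\label{eqn:boot}
\begin{aligned}
 \rho a_2(z)&=b_1(w)+O\bigl(|x_1|^{-1-\rho(\mu-1)}\bigr),\\
 a_j(z)&=O\bigl(|x_1|^{-1-\rho(\mu-1)}\bigr)\qquad(3\leq j\leq q)
\end{aligned}
\end{equation}
on $V$. By \eqref{eqn:b1}, we may replace $\mu$ by
$\min\{d,1+\rho(\mu-1)\}$. Starting from $\mu=2$, we reach $\mu=d$ after
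finitely many steps.

Now $1+\rho(d-1)>d$, so \eqref{eqn:b1} and \eqref{eqn:boot} show that
$a_2(z)\neq0$ for all $z\in V$ with $|x_1|$ large. But $a_2=Q'(x_2)b_2$
with $b_2$ holomorphic, and $Q'$ has a root because $e\geq2$. This is a
contradiction.

\smallskip
{\bf Case 2:} $N=2$. Write $z=(x,y)$ and $w=(w_1,x)$, and put
$\tau=a_2/b_1$. By \eqref{eqn:chain} and \eqref{eqn:b1}, we have
$a_2=-(1+o(1))/(d\,P(x))$. Together with \eqref{eqn:cauchy}, this gives
\begin{equation}
\label{eqn:tau}
 \tau(x,y)=C_1x^{e-d}(1+o(1)),\qquad C_1\neq0,
\end{equation}
uniformly on $V'$ as $x\to\infty$. Dividing the first equation of
\eqref{eqn:chain} by the last, we get
\begin{equation}
\label{eqn:riccati}
 \tau(w)=P'(x)+\frac{Q'(x)}{\tau(z)} .
\end{equation}
The right-hand side does not depend on the choice of $w\in f^{-1}(z)$.

Let $\zeta=\exp(2\pi i/e)$. For large $|x|$ there is a holomorphic function
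$\iota(x)=\zeta x+O(1)$ with $Q\circ\iota=Q$. The points $(x,y)$ and
$(\iota(x),y)$ have the same image under $f$. So, for large $R'$, the
identity $\tau(\iota(x),y)=\tau(x,y)$ holds on the non-empty open set
$f^{-1}(V)\cap V(\varepsilon/4,R')$, and hence on all of
$V(\varepsilon/4,R')$. The function
\[
 \kappa(x)=\frac{\partial(1/\tau)}{\partial y}(x,0)
\]
therefore satisfies $\kappa\circ\iota=\kappa$.

On the other hand, differentiate \eqref{eqn:riccati} in $y$ at $y=0$, and
apply the Cauchy estimates to \eqref{eqn:tau}. Writing $\partial_1$ for the
derivative in the first variable, we find that
\begin{equation}
\label{eqn:kappa}
 \kappa(x)=\frac{(\partial_1\tau)(w)}{Q'(w_1)Q'(x)}
 =C_2\,w_1^{-d}x^{1-e}(1+o(1)),\qquad C_2\neq0,
\end{equation}
for \emph{every} root $w_1$ of $Q(w_1)=-P(x)$. Comparing the roots $w_1$ and
$\iota(w_1)$ gives $\zeta^d=1$, so $\rho$ is an integer. By \eqref{eqn:w}
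and \eqref{eqn:kappa}, $\kappa(x)$ is then asymptotic to a non-zero multiple
of $x^{1-e-d\rho}$. From $\kappa\circ\iota=\kappa$ we conclude that
$1=\zeta^{1-e-d\rho}=\zeta$. This contradicts $e\geq2$.
\end{proof}

\section{Preliminaries on adelic metrics}
\label{sec:height}

For a place $v$ of $K$, let $|\cdot|_v$ be the absolute value on
$\overline{K_v}$ extending a standard absolute value of $\QQ$, and put
$n_v=[K_v:\QQ_v]/[K:\QQ]$. A subscript $v$ marks the objects of
\S\ref{sec:orbits} and \S\ref{sec:green} for $L=\overline{K_v}$. A family
$\Phi=(\Phi_v)$ of Galois-invariant functions on $\overline{K_v}^{\,N}$
defines
\[
 h_\Phi(z)=\sum_v\frac{n_v}{[K(z):K]}
 \sum_{\sigma:K(z)\hookrightarrow\overline{K_v}}\Phi_v(\sigma z),
\]
where $\sigma$ runs over the $K$-embeddings. For all families below, only
finitely many terms are non-zero. The family $(\ell_v)$ gives $h$.

We say that $\Phi$ is \emph{of polynomial type} if
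$\Phi_v=D^{-1}\log\max\{1,|s_1|_v,\dots,|s_m|_v\}$ for all $v$, where the
$s_i\in K[x_1,\dots,x_N]$ have degree at most $D$ and their parts of degree
$D$ have no common zero other than the origin. We say that $\Phi$ is
\emph{admissible} if there are a finite set $S$ of places and a sequence of
families of polynomial type which converge uniformly to $\Phi_v$ for
$v\in S$, and which are equal to $\Phi_v=\ell_v$ for $v\notin S$.

An admissible family defines a semipositive adelic metric on
$\mathcal O_{\PP^N}(1)$ in the sense of \cite{Zh}. Its height function
extends $h_\Phi$ to $\PP^N(\Kbar)$. This function is non-negative, since it
is a uniform limit of functions $D^{-1}h\circ s$ for morphisms
$s:\PP^N\to\PP^m$.

For any semipositive adelic metric $\Phi$ on $\mathcal O_{\PP^N}(1)$, let
$h_\Phi(\PP^N)$ be the normalized height of $\PP^N$. Zhang's inequalities
\cite[Theorem~1.10]{Zh} imply that
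\begin{equation}
\label{eqn:zhang}
 \inf_{z\in\PP^N(\Kbar)}h_\Phi(z)\leq h_\Phi(\PP^N)\leq
 \sup_{U}\inf_{z\in U(\Kbar)}h_\Phi(z),
\end{equation}
where $U$ runs over the non-empty Zariski open sets. We need the following
consequence.

\begin{Proposition}
\label{prop:zhang}
Let $\Phi$ be admissible, and let $\Psi$ be a family which agrees with
$\Phi$ at the finite places. Suppose that, for archimedean $v$, the function
$\Psi_v$ is continuous and plurisubharmonic, that $\Psi_v\geq\Phi_v$, and
that $\Psi_v=\Phi_v$ outside a compact subset of $\CC^N$. If $\Psi\neq\Phi$,
then $\{z\mid h_\Psi(z)<\varepsilon\}$ is not Zariski dense for some
$\varepsilon>0$.
\end{Proposition}

\begin{proof}
The family $\Psi$ also defines a semipositive adelic metric. The formula
for a change of met/ric (see \cite{CT}) gives
\[
 h_\Psi(\PP^N)-h_\Phi(\PP^N)=\sum_{v\mid\infty}\frac{n_v}{N+1}\sum_{j=0}^N
 \int(\Psi_v-\Phi_v)\,(dd^c\Phi_v)^j\wedge(dd^c\Psi_v)^{N-j},
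\]
and every term is non-negative. Choose $v$ for which the bounded open set
$W=\{\Psi_v>\Phi_v\}$ is non-empty. If $(dd^c\Phi_v)^N$ vanished on $W$, then
$\Phi_v-\Psi_v$ would attain its minimum over $\overline W$ on
$\partial W$, by the minimum principle of Bedford and Taylor
\cite[Theorem~A]{BT}. This is absurd, since it is zero on $\partial W$ and
negative on $W$. So the term with $j=N$ is positive. By \eqref{eqn:zhang},
$h_\Psi(\PP^N)>h_\Phi(\PP^N)\geq0$, and any
$\varepsilon\in(0,h_\Psi(\PP^N))$ has the required property.
\end{proof}

\section{Canonical heights and the gap theorem}
\label{sec:canonical}

We have $c_v=0$ for all but finitely many $v$. Put $C=\sum_vn_vc_v$.

\begin{Lemma}
\label{lem:admissible}
The family $G=(G_v)$ is admissible.
\end{Lemma}

\begin{proof}
Fix $n,M\geq1$, and put $D=Me^{nq}\rho^n=Me^{n(q-1)}d^n$. With
indeterminates $T$ and $T_k$, form the product
\[
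 \prod\Bigl(T+\sum_{k=1-nq}^{N}T_kx_k^M\Bigr)
\]
over the $e^{nq}$ segments $(x_k)_{1-nq\leq k\leq N}$ that end with $z$,
counted with multiplicity. This is a norm for the finite flat map $f^{nq}$.
Hence its coefficients $s_I$ are polynomials in $z$ over $K$. Let $\Phi_v$
be $D^{-1}$ times the logarithm of the largest absolute value of the
polynomials
\[
 1,\qquad s_I,\qquad x_k^{D/d^n}\quad(1\leq k\leq N+n).
\]

By Gauss's lemma, $\Phi_v=u_{n,v}$ at every finite place. By Gelfond's
lemma, $|\Phi_v-u_{n,v}|\leq C_n/M$ at the archimedean places, with $C_n$
independent of $M$ (see \cite[\S1.6]{BG} for both lemmas). In particular,
$\Phi_v-\ell_v$ is bounded on $\CC^N$. So the polynomials above have degree
at most $D$, and their parts of degree $D$ have no common non-zero zero.
Thus $\Phi$ is of polynomial type.

Let $n\to\infty$, with $M\geq nC_n$. Proposition~\ref{prop:green}(2) and (3)
show that $\Phi_v\to G_v$ uniformly, and that $\Phi_v=G_v=\ell_v$ at the
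finite places with $c_v=0$.
\end{proof}

\begin{Theorem}
\label{thm:gap}
The limits $\hh_+=\lim d^{-n}h\circ f^n$ and $\hh_-=\lim\rho^{-n}E^nh$ exist
on $\Aff^N(\Kbar)$. With $\hh=\hh_++\hh_-$, they have the following
properties.
\begin{enumerate}
\item[(i)] $\hh_+\circ f=d\,\hh_+$ and $E\hh_-=\rho\,\hh_-$.
\item[(ii)] $0\leq\hh_\pm\leq h+C$ and $\hh\geq h-C$.
\end{enumerate}
If $e\geq2$, then we also have the following.
\begin{enumerate}
\item[(iii)] $\Exc(f)$ is finite, and there is $\delta>0$ such that
$\hh\geq\delta$ outside $\Exc(f)$.
\item[(iv)] $\hh_-(z)=0$ if and only if $z\in\Exc(f)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) and (ii). By Lemma~\ref{lem:segment}(1), a place with $c_v=0$ at which
all conjugates of $z$ are integral contributes nothing to $h(f^n(z))$ or to
$E^nh(z)$. So the limits can be computed place by place, and
$\hh_\pm=h_{G^\pm}$. The assertions follow from
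Proposition~\ref{prop:green}.

\smallskip
(iii). For archimedean $v$, let $\psi_v$ be the function of
Proposition~\ref{prop:branches}. It is continuous and plurisubharmonic,
being the maximum of such a function over the fibers of a finite flat map.
Proposition~\ref{prop:green} and Corollary~\ref{cor:segment}(1) give
\[
 \psi_v\leq e^qG_v^-,\qquad \psi_v\leq\ell_v+c_v .
\]
For $0<\theta<1$, put $\Psi_v=\max\{G_v,\theta\psi_v\}$ at the archimedean
places and $\Psi_v=G_v$ at the others. Since $G_v\geq\ell_v-c_v$, we have
$\Psi_v=G_v$ outside a compact set. By Proposition~\ref{prop:branches}, we
have $\Psi\neq G$ if $\theta$ is close to $1$. Moreover,
$h_\Psi\leq e^q\,\hh$.

Let $Z_\varepsilon$ be the Zariski closure of $\{\hh<\varepsilon\}$ in
$\Aff^N$. By Noetherianity, there is $\delta>0$ such that $Z_\varepsilon$ is
the same set $Z$ for all $0<\varepsilon\leq\delta$. By
Lemma~\ref{lem:admissible} and Proposition~\ref{prop:zhang},
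$Z\neq\Aff^N$.

For $w\in f^{-q}(z)$, (i) and (ii) give $\hh(w)\leq e^q\rho\,\hh(z)$. The
map $f^q$ is flat, hence open, so taking preimages commutes with Zariski
closure. Therefore $f^{-q}(Z)\subset Z$. The decreasing sequence
$f^{-nq}(Z)$ is eventually constant and $f$ is surjective, so
$f^{-q}(Z)=Z$. Thus $f^q$ permutes the irreducible components of $Z$. By
Proposition~\ref{prop:subvarieties}, $Z$ is finite. It follows that
$Z\subset\Exc(f)$.

Conversely, let $z\in\Exc(f)$. An infinite chain of successive preimages of
$z$ has a repetition, so $z$ is periodic. Thus $h$ is bounded on both the
forward and the backward orbit of $z$, and $\hh(z)=0$. Hence $Z=\Exc(f)$,
which proves (iii).

\smallskip
(iv). We have just seen that $\hh_-$ vanishes on $\Exc(f)$. Suppose that
$\hh_-(z)=0$, and let $w\in f^{-nq}(z)$. By (i) and (ii), $\hh_-(w)=0$ and
$\hh_+(w)=d^{-nq}\hh_+(z)$. For large $n$ we get $\hh(w)<\delta$. Then
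$w\in Z$, and so $z\in Z$.
\end{proof}

\section{Arithmetic properties of preperiodic points}
\label{sec:arith}

\subsection{Growth of heights}

If $e=1$, every preperiodic point is periodic, and its height is at most
$C$ by Corollary~\ref{cor:segment}(3). In all other cases we have the
following.

\begin{Theorem}
\label{thm:prep}
Let $f$ be as in \eqref{eqn:f}, with $e\geq2$, and let $\delta,C$ be as in
\S\ref{sec:canonical}.
\begin{enumerate}
\item[(1)] If $f^{nq}(w)$ is periodic, then $h(w)\leq2C\rho^n$.
\item[(2)] For every non-empty Zariski open set $U$ and every $n\geq0$,
there is $w\in\Prep(f,U)$ such that $f^{nq}(w)$ is periodic and
$h(w)\geq\delta\rho^n-C$.
\item[(3)] If the backward orbit of $z\in\Aff^N(\Kbar)$ has bounded height,
then it is finite.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1). Corollary~\ref{cor:segment}(1) and (3) give $\ell_v\leq2c_v\rho^n$ at
every conjugate of $w$.

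(2). Since $f$ is a finite map and $\Exc(f)$ is a finite set,
\[
 Y=\Exc(f)\cup\bigcup_{j=0}^{nq}f^j(\Aff^N\setminus U)
\]
is a proper closed subset of $\Aff^N$. By Proposition~\ref{prop:cycles},
there is a periodic point $z$ whose orbit avoids $Y$. By the definition of
$Y$, every point of $f^{-nq}(z)$ belongs to $\Prep(f,U)$.

We have $\hh_+(z)=0$ and $z\notin\Exc(f)$, so $\hh_-(z)\geq\delta$ by
Theorem~\ref{thm:gap}(iii). The mean of $\hh_-$ over $f^{-nq}(z)$ is
therefore at least $\delta\rho^n$. Some $w$ in this fiber satisfies
$h(w)\geq\hh_-(w)-C\geq\delta\rho^n-C$.

(3). The hypothesis gives $\hh_-(z)=\lim\rho^{-n}E^nh(z)=0$, and we apply
Theorem~\ref{thm:gap}(iv).
\end{proof}

\begin{Corollary}
\label{cor:all}
Let $N\geq2$ and $1\leq p\leq N-1$. Let $f$ be the map \eqref{eqn:f} on
$\Aff^{N-p+1}$ with $P=t^3$ and $Q=t^2$, and let $s$ be the map of
$\Aff^{p-1}$ that squares each coordinate. Then $f\times s$ is
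$p$-cohomologically hyperbolic, and $\Prep(f\times s,U)$ has unbounded
height for every non-empty Zariski open set $U\subset\Aff^N$.
\end{Corollary}

\begin{proof}
The product formula \cite{DN} gives
\[
 \lambda_k(f\times s)=\max\{\lambda_i(f)\,2^j\mid i+j=k,\
 0\leq i\leq N-p+1,\ 0\leq j\leq p-1\}.
\]
By Proposition~\ref{prop:degrees}, the largest of these numbers occurs only
for $k=p$.

Let $U_1\subset\Aff^{N-p+1}$ be the projection of $U$, which is open. By
Theorem~\ref{thm:prep}(2), there is $w\in\Prep(f,U_1)$ of arbitrarily large
height. The fibers of $U$ over the finitely many points of the orbit of $w$
have a non-empty open intersection in $\Aff^{p-1}$. This intersection
contains $\{F\neq0\}$ for a non-zero polynomial $F$ over $\QQ$.

Choose a point $y$ with $F(y)\neq0$ whose coordinates are roots of unity of
odd order. Its orbit under $s$ consists of Galois conjugates of $y$, so it
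lies in $\{F\neq0\}$. Thus $(w,y)\in\Prep(f\times s,U)$, and
$h(w,y)\geq h(w)$.
\end{proof}

\subsection{Examples}

\begin{Example}
For $f(x,y)=(y,y^3+x^2)$, the origin is its own only preimage. So
$\Exc(f)$ can be non-empty. This map has $c_v=0$ at every finite place, and
all its preperiodic points have algebraic integer coordinates. Their
unbounded height comes entirely from the archimedean place.
\end{Example}

Unbounded height is compatible with finiteness over number fields, which is
the subject of \cite[Question~1.11(3)]{MS}. We do not settle that question,
but we give one map with both properties.

\begin{Example}
Let $f(x,y)=(y,y^3+x+2x^2)$, and fix any extension to $\overline{\QQ}$ of
the $2$-adic absolute value. A periodic solution of \eqref{eqn:rec} is
integral, as one sees by looking at a term of largest absolute value. If
$(x,y)$ is periodic, the other point of its fiber is $(-\frac12-x,y)$, and
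$|-\frac12-x|=2$.

Let $w$ be a point whose orbit first reaches a cycle after $m\geq1$ steps,
and let $2^{s_m}$ be the absolute value of its first coordinate. Then
$s_1=1$, and \eqref{eqn:rec} gives $s_{m+1}=(3s_m+1)/2$. Hence
\[
 s_m=\frac{3^{m-1}}{2^{m-2}}-1 .
\]
It follows that $h(w)\geq s_m\log2$ and, by ramification at $2$, that
$[\QQ(w):\QQ]\geq2^{m-2}$. By Theorem~\ref{thm:prep}(1) and Northcott's
theorem, $f$ has only finitely many preperiodic points of any given degree
over $\QQ$.
\end{Example}

\end{document}
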